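\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\thmbox}[1]{\par\medskip\noindent\fbox{\parbox{0.97\linewidth}{#1}}\par\medskip}

\title{\textbf{Large Cayley graphs and digraphs from basis exchange}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bevan proved that, for each $k\geqslant3$ and infinitely many $d$, some Cayley digraph
of diameter~$k$ and outdegree~$d$ comes within a factor $O(k)$ of the Moore bound, and
he gave an undirected counterpart. We prove both results by one short argument, in
which the vertices are the ordered bases of a finite vector space and each edge
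exchanges one vector. The bounds also improve. For fixed $k$ we obtain order
$(1+o(1))d^k$ for digraphs, which is asymptotically optimal, and $(1+o(1))(d/2)^k$ for
graphs.
\end{abstract}

\section{Introduction}

The \emph{degree--diameter problem} asks how many vertices a graph or digraph can have
if its (out)degree is at most $d$ and its diameter is at most $k$; see~\cite{MS} for a
survey. Counting walks from one vertex shows that there are at most $1+d+\dots+d^k$.
This is the directed \emph{Moore bound}. For fixed $k$, both it and its undirected
version are asymptotic to $d^k$.

We consider the problem for Cayley graphs and digraphs. Given a finite group $G$ and a
set $S$ of non-identity elements, the \emph{Cayley digraph} has an edge from each
$g\in G$ to $gs$ for each $s\in S$. Its order is $|G|$ and its outdegree is $|S|$. When
$S$ is closed under inversion, we ignore directions and call it a \emph{Cayley graph}.

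For general $k$, Vetr\'ik~\cite{Vetrik} found Cayley digraphs of order about $k(d/2)^k$,
and Abas \& Vetr\'ik~\cite{AV} doubled this for odd $k$. Macbeth,
\v{S}iagiov\'a, \v{S}ir\'a\v{n} \& Vetr\'ik~\cite{MSSV} found Cayley graphs of order
about $k(d/3)^k$. The main result of Bevan~\cite[Corollaries 4 and~6]{Bevan} improves
on these by a factor exponential in~$k$. It states that, for every $k\geqslant3$, there
are Cayley digraphs of diameter $k$, arbitrarily large outdegree $d$, and order at least
\begin{equation}\label{eqDir}
\tfrac1k\Big(\tfrac{k}{k+2}(d+1)\Big)^{k},
\end{equation}
and Cayley graphs of diameter $k$, arbitrarily large degree $d$, and order at least
\begin{equation}\label{eqUndir}
\tfrac1k\Big(\tfrac{k}{2k+4}\big(d+k\log_2\tfrac d2-\log_2\log_2 d-\log_2 8k^2\big)\Big)^{k}.
\end{equation}
His proof uses generators of two block lengths in a wreath product. It balances the
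lengths logarithmically and then estimates the effect of rounding them.

More is known for small diameters. Cayley graphs approach the Moore bound for
infinitely many degrees when $k=2$~\cite{SS} and $k=3$~\cite{BSS}, and Erskine \&
Tuite~\cite{ET} give large Cayley graphs for $3\leqslant k\leqslant7$ and digraphs for
$3\leqslant k\leqslant5$. If only vertex-transitivity is required, the bound is
approached for every $k$: by the digraphs of Faber, Moore \& Chen~\cite{FMC}, which are
Cayley only in exceptional cases~\cite{ZS}, and by the recent flag graphs of Cames van
Batenburg \& Korsky~\cite{CK}.

Section~\ref{secMain} contains our whole proof of \eqref{eqDir} and~\eqref{eqUndir}.
The digraphs used there have asymptotic order $d^k$, which leaves so much room that
nothing has to be optimised. Section~\ref{secOther} is a supplement on the degrees that
this construction misses.

Our group is $G=\GL_k(q)$, for a prime power $q\geqslant3$. We write a matrix as the
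list $(v_1,\dots,v_k)$ of its columns, so the elements of $G$ are the ordered bases of
$\bbF_q^k$ and the identity is $I=(e_1,\dots,e_k)$. Choosing the columns one at a time
gives
\begin{equation}\label{eqOrder}
q^{k^2}\;>\;|G|\;=\;q^{k^2}\prod_{j=1}^k\big(1-q^{-j}\big)
\;>\;\Big(1-\frac1{q-1}\Big)q^{k^2}\;\geqslant\;\tfrac12\,q^{k^2}.
\end{equation}

The digraph we put on $G$ has appeared in another setting. Apart from loops and the
order of the columns, it is the transition digraph of a Markov chain introduced by
Brown~\cite[Section~1.4]{Brown} as a $q$-analogue of the Tsetlin library. It is also a
linear analogue of the Faber--Moore--Chen digraphs, with independent vectors in place
of distinct letters. The routing argument is the Steinitz exchange argument, and is
implicit in Brown's semigroup product. Our contribution is to observe that this is a
Cayley digraph whose order nearly meets the Moore bound. We know of no earlier use of
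it in the degree--diameter problem.

\section{The exchange construction}\label{secMain}

We begin with digraphs, from which the graphs will follow at once.

\thmbox{
\begin{thm}\label{thmDir}
For every $k\geqslant2$ and prime power $q\geqslant3$, the group $\GL_k(q)$ has a
Cayley digraph of diameter $k$ and outdegree $q^k-2$.
\end{thm}
}

\begin{proof}
For a nonzero vector $a\in\bbF_q^k$ whose first nonzero coordinate is $a_i$, let
$$
s_a\;=\;(e_1,\dots,e_{i-1},e_{i+1},\dots,e_k,\,a).
$$
This matrix is invertible because $a_i\neq0$. The $s_a$ have distinct last columns, and
$s_{e_k}=I$. So the set $S=\{s_a: a\neq0,e_k\}$ gives a Cayley digraph of outdegree
$q^k-2$.

If $g=(v_1,\dots,v_k)$ and $w=a_1v_1+\dots+a_kv_k$, then
$$
g\,s_a\;=\;(v_1,\dots,v_{i-1},v_{i+1},\dots,v_k,\,w).
$$
Thus in at most one step we can \emph{append any nonzero vector $w$ to the current
basis, deleting the first basis vector that occurs in the expansion of $w$}.

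To travel from any basis to $(w_1,\dots,w_k)$, append $w_1,\dots,w_k$ in turn. Suppose
that $j<k$ of them have been appended and that the current basis ends with
$w_1,\dots,w_j$. Since $w_{j+1}$ is not in the span of these, its expansion involves
one of the first $k-j$ basis vectors. Hence one of those is deleted, and the next basis
ends with $w_1,\dots,w_{j+1}$. By induction we arrive in at most $k$ steps.

Finally, adjacent bases differ in at most one vector as sets, whereas $I$ and
$\lambda I$ have no vector in common if $\lambda\neq0,1$. So the diameter is
exactly~$k$.
\end{proof}

\thmbox{
\begin{cor}\label{corDir}
For every $k\geqslant3$, there are Cayley digraphs of diameter $k$ and arbitrarily
large outdegree $d$ whose order exceeds $\frac12(d+2)^k$, and hence
exceeds~\eqref{eqDir}.
\end{cor}
}

\begin{proof}
Apply \eqref{eqOrder} to Theorem~\ref{thmDir}, in which $q^k=d+2$.
\end{proof}

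As $q$ grows, \eqref{eqOrder} shows that the order is in fact asymptotic to $d^k$. This
matches the Moore bound, and exceeds \eqref{eqDir} by a factor tending to
$k(1+\frac2k)^k$, which is about $e^2k$ for large~$k$.

To obtain graphs, we forget the directions of the edges.

\thmbox{
\begin{cor}\label{corUndir}
For every $k\geqslant3$, there are Cayley graphs of diameter $k$ and arbitrarily large
degree $d$ whose order exceeds both $\frac12\big(\frac d2\big)^k$ and~\eqref{eqUndir}.
\end{cor}
}

\begin{proof}
Use the generating set $S\cup S^{-1}$, whose size $d$ satisfies
$q^k-2\leqslant d<2q^k$. No distance increases, and the lower bound on the diameter
made no use of directions, so the diameter is still~$k$. By \eqref{eqOrder}, the order
exceeds $\frac12(\frac d2)^k$. For large $d$, the innermost bracket in \eqref{eqUndir}
is $d+O(\log d)$, so it lies between $0$ and $\frac{k+2}{k}d$. Thus \eqref{eqUndir} is
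at most $\frac1k(\frac d2)^k$.
\end{proof}

This completes the proof of Bevan's main result.

\section{Other degrees}\label{secOther}

A standard padding argument (see~\cite[Section~2]{ET}) extends the construction to all
large degrees.

\thmbox{
\begin{cor}\label{corAll}
Fix $k\geqslant2$. For all sufficiently large $d$, there are Cayley digraphs of
diameter $k$, outdegree $d$ and order $(1+o(1))d^k$, and Cayley graphs of diameter $k$,
degree $d$ and order $(1+o(1))(d/2)^k$.
\end{cor}
}

\begin{proof}
Put $x=d$ for digraphs and $x=d/2$ for graphs, and let $q$ be the largest prime with
$q^k\leqslant x$. The prime number theorem gives $q^k\sim x$, so $|G|\sim x^k$
by~\eqref{eqOrder}.

In the directed case, add arbitrary non-identity elements to $S$ until it has size $d$.
In the undirected case, add sets $\{g,g^{-1}\}$ with $g\neq\pm I$ to $S\cup S^{-1}$
until its size is $d-1$ or $d$, and then add the involution $-I$ if necessary. This
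involution was not already a generator, since it was at distance $k$ from~$I$. The
diameter remains at most $k$. It cannot be smaller, because the Moore bound for
diameter $k-1$ is $O(d^{k-1})$.
\end{proof}

In the undirected case a factor of $2^k$ still separates this from the Moore bound, and
for $k\leqslant7$ the special constructions of~\cite{SS,BSS,ET} are larger.

Theorem~\ref{thmDir} gives nothing when $d<3^k-2$. Bevan also lists four explicit
families~\cite[Theorems 1, 2, 3 and~5]{Bevan}, which include such degrees. They were
not needed above, but for completeness we derive them together. The argument here is
his, except that we allow $m=0$ and let the cyclic factor be longer.

\thmbox{
\begin{thm}\label{thmSmall}
Let $k,t\geqslant2$ and $0\leqslant m<\ell$, with $r=(k-1)\ell+m\geqslant2$, and let
$n$ be a positive multiple of $r$. There is a Cayley digraph of diameter $k$, order
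$nt^r$ and outdegree $t^\ell+(n-1)t^m-1$, and a Cayley graph of the same diameter and
order with degree at most $2t^\ell+(2n-3)t^m-n$.
\end{thm}
}

\begin{proof}
Let $H=\bbZ_t^{\,r}\rtimes\bbZ_n$, where $1\in\bbZ_n$ rotates the coordinates one place
to the right. Write $V_j$ for the group of vectors supported on the first $j$
coordinates. Put $L=V_\ell\times\{\ell\}$ and $A=V_m\times\bbZ_n$, and let $T$ be
$L\cup A$ without the identity. Since $|L\cap A|=t^m$, the set $T$ has the stated size.
The $n+t^m-2$ non-identity elements of the subgroups $\{0\}\times\bbZ_n$ and
$V_m\times\{0\}$ lie in $T\cap T^{-1}$, which gives the bound on $|T\cup T^{-1}|$. We
have $L^{k-1}=V_{r-m}\times\{r-m\}$, so $L^{k-1}A=H$ and both diameters are at
most~$k$.

Suppose that $(1,\dots,1;1)$ is a product of fewer than $k$ elements of $T\cup T^{-1}$.
Each factor changes at most $\ell$ coordinates. So $m=0$, and there are $k-1$ factors,
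all in $L\cup L^{-1}$ and changing disjoint blocks. Consecutive factors from $L$ and
$L^{-1}$ would change the same block, so all lie in $L$ or all in $L^{-1}$. The final
entry is then $\pm r$, which is not $1$ in~$\bbZ_n$. Hence both diameters equal~$k$.
\end{proof}

Taking $n=r$ gives Bevan's Theorems 1 and~2 when $(\ell,m)=(1,0)$, and his Theorems 3
and~5 when $m>0$, with the undirected degrees read as upper bounds. The longer cycle
does better still for many small degrees. If $k\geqslant3$ and $k(k-1)$ divides $d+2$,
take $(\ell,m)=(1,0)$, $n=(d+2)/k$ and $t=(k-1)n$. The digraph then has outdegree $d$
and order $\frac1k(1-\frac1k)^{k-1}(d+2)^k$, which exceeds $(d+2)^k/(ek)$.

\end{document}
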